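\documentclass[aps,prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=magenta]{hyperref}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pd}{\partial}

\begin{document}

\title{Radiation Damping in the Effective Field Theory of Magneto-Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We integrate out the phonons in the effective field theory of magneto-elasticity and derive the damping term they induce in the Landau-Lifshitz equation of an exchange ferromagnet. The result holds to all orders in the magnon field, applies to any centrosymmetric crystal, and contains no new parameters. The damping is not of Gilbert type. It is determined by the quadrupole moment of the Skyrmion flux, and enters at fifth order in the ratio of the magnon and sound speeds. Its quantum counterpart is phonon bremsstrahlung in magnon collisions, whose amplitude we obtain in closed form. As an application we show that the magnon-phonon heat conductance, which is exponentially small in the standard theory, scales as $T^{19/2}$ at low temperature. We also correct the effective theory prediction for the width of a ferromagnetic magnon.
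\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines how a long wavelength spin texture in an insulating ferromagnet loses energy to the lattice. Our framework is the effective field theory (EFT) of Pavaskar, Penco and Rothstein~\cite{PPR}. Their main result is a pair of coupled, conservative equations that extend the Landau-Lifshitz and elasticity equations to all orders in the fields. They also calculated the width for a magnon to emit a phonon, and left open the derivation of a damping term.

One-phonon emission has a long history; see~\cite{Akhiezer,ABK} for early work and~\cite{Streib,Shklovskij} for recent treatments. It is a Cherenkov process, available only to magnons with momentum $p>mv$, where $m$ is the magnon mass and $v$ the lowest sound speed. It therefore gives no damping at long wavelengths at zero temperature, and an exponentially small heat exchange for $T\ll mv^2$. Gilbert damping from phonons has been calculated in the presence of spin-orbit coupling~\cite{Pumping,Shumilin}, which breaks the spin symmetry of the EFT. The work closest to ours is that of Li~\cite{Li}, who applied the in-in formalism to the action of~\cite{PPR}. There the phonon response was not calculated, but modeled by a local ansatz with two free coefficients.

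We will calculate this response and extract the first dissipative effect that survives in the long wavelength limit. Our main result is the damped Landau-Lifshitz equation~\eqref{main}, together with the quadrupole formula~\eqref{power} for the radiated power. We then obtain the corresponding quantum amplitude~\eqref{amplitude} and the low temperature heat conductance~\eqref{G}. To our knowledge these results are new. They are leading terms in a derivative expansion, and the size of the corrections is established by the usual EFT power counting.

Several ingredients are borrowed. Comoving coordinates are standard in continuum magneto-elasticity~\cite{Tiersten,Brown}. The slow motion expansion follows the theory of gravitational radiation reaction~\cite{Thorne,Burke}. Trading a stress for a moment of vorticity is familiar from the theory of vortex sound~\cite{Lighthill,Mohring}, and the analogy between vorticity and topological density is developed in~\cite{PT}. Bremsstrahlung in collisions has been studied for gravitons~\cite{Weinberg} and for phonons in a Bose condensate~\cite{BEC}.

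\emph{Conventions:} we set $\hbar=k_B=1$ and work in an infinite three-dimensional sample. Repeated indices are summed, and $A_{(ij)}=\frac12(A_{ij}+A_{ji})$. For symmetric tensors we write $A\!:\!B=A_{ij}B_{ij}$ and $|A|^2=A\!:\!A$, and $\tilde A$ is the traceless part of $A$. Angle brackets denote normalized averages over directions.

\section{Effective action}

\subsection{Comoving coordinates}

The fields of~\cite{PPR} are the labels $\phi^i(t,\vec X)$ of the volume element at laboratory position $\vec X$, and a unit vector $\hat n$ along the local spin. At lowest order in derivatives their Lagrangian is
\begin{align}
\mathcal L_{\rm lab}={}&\det D\left[\tfrac12c_1\vec V^2+c_2\,\vec{\mathcal A}(\hat n)\cdot D_t\hat n\right]-F_1\nonumber\\
&-\tfrac12F_2^{ij}\,\frac{\pd\hat n}{\pd X^i}\cdot\frac{\pd\hat n}{\pd X^j}+\tfrac12F_3\,(D_t\hat n)^2 .
\end{align}
Here $D_{ij}=\pd\phi_j/\pd X^i$, $\vec V$ is the velocity of the solid, $D_t=\pd_t+\vec V\cdot\vec\nabla$, and $\vec{\mathcal A}$ is the Berry connection. The $F$'s are functions of the strain.

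We will use the labels $r^i\equiv\phi^i$ as coordinates, and the displacement $\vec u=\vec X-\vec r$ as the phonon field. Then $d^3X\det D=d^3r$, and $D_t$ becomes the time derivative at fixed $\vec r$, denoted by a dot. The Lagrangian per unit comoving volume is exactly
\begin{align}
\mathcal L={}&\tfrac12\rho\,\dot{\vec u}^{\,2}-W(E)+s\,\vec{\mathcal A}\cdot\dot{\hat n}\nonumber\\
&-\tfrac12K^{ij}(E)\,\pd_i\hat n\cdot\pd_j\hat n+\tfrac12I(E)\,\dot{\hat n}^2 ,\label{L}
\end{align}
where from now on $\pd_i=\pd/\pd r^i$, and
\begin{equation}
E_{ij}=\pd_{(i}u_{j)}+\tfrac12\pd_i\vec u\cdot\pd_j\vec u .
\end{equation}
The mass and spin densities are $\rho=c_1$ and $s=c_2$. The remaining functions are $W=F_1/\det D$, $I=F_3/\det D$ and
\begin{equation}\label{dictionary}
K^{ij}=F_2^{kl}D_{ki}D_{lj}/\det D .
\end{equation}

Isotropy, which was assumed in~\cite{PPR}, will not be needed. We take the action to be invariant under parity and time reversal, and let $W$, $K^{ij}$ and $I$ be any functions compatible with the point group. The ground state is unstressed and elastically stable. We set $K^{ij}(0)=K\delta^{ij}$, so that magnons have energy $p^2/2m$ with $m=s/2K$.\footnote{If $K^{ij}(0)$ is anisotropic, a volume preserving linear change of coordinates brings it to this form. Our final results involve magnons only through the volume integral $\Theta_{ij}$ defined in Eq.~\eqref{Theta}. They hold unchanged if the indices of $\Theta_{ij}$ and $g^{ij}_\lambda$ refer to the new coordinates.} Since time derivatives count as two gradients, the last term in \eqref{L} is subleading. This applies to ferromagnets, and to ferrimagnets below the gap of their second mode.

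\subsection{Magnon-phonon couplings}

The Berry term in \eqref{L} does not contain the phonon. The leading interaction is therefore
\begin{equation}\label{Lint}
\mathcal L_{\rm int}=-h^{ij}\theta_{ij},\qquad\theta_{ij}\equiv\tfrac12K\,\pd_i\hat n\cdot\pd_j\hat n ,
\end{equation}
where $h^{ij}$ is the fractional change of the stiffness,
\begin{equation}
h^{ij}=\gamma^{ij,kl}\pd_ku_l,\qquad\gamma^{ij,kl}\equiv\frac1K\frac{\pd K^{ij}}{\pd E_{kl}}\bigg|_{E=0}.
\end{equation}
The tensor $\gamma$ can be measured from the magnon dispersion in a statically strained sample. With $C^{klmn}$ the elastic tensor, the equations of motion are
\begin{subequations}\label{eom}
\begin{align}
s\,\dot{\hat n}&=K\,\pd_i\left[(\delta^{ij}+h^{ij})\,\hat n\times\pd_j\hat n\right],\label{eomn}\\
\rho\,\ddot u_k&=\pd_l\left[C^{klmn}\pd_mu_n+\gamma^{ij,kl}\theta_{ij}\right].\label{eomu}
\end{align}
\end{subequations}
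No expansion in the amplitude of $\hat n$ has been made. The terms omitted from \eqref{eom} are estimated in Sec.~\ref{sec:pc}.

For each direction $\hat k$ there are three sound modes, with speeds $v_\lambda(\hat k)\geq v>0$ and real unit polarizations $\hat e_\lambda(\hat k)$. They couple to the magnons through
\begin{equation}
g_\lambda^{ij}(\hat k)\equiv\gamma^{ij,kl}\,\hat k_k\,\hat e_{\lambda l}.
\end{equation}
In an isotropic solid $h^{ij}=\gamma_1\delta^{ij}\pd_ku_k+\gamma_2\pd_{(i}u_{j)}$. The couplings $c_{7,8,9}$ of~\cite{PPR} are defined by $F_2^{ij}=(c_7-c_8\pd_ku_k)\delta^{ij}-2c_9\pd_{(i}u_{j)}+\dots$. Inserting this and $D_{ij}=\delta_{ij}-\pd_iu_j+\dots$ in \eqref{dictionary} gives $K=c_7$ and
\begin{equation}
\gamma_1=1-\frac{c_8}{c_7},\qquad\gamma_2=-2\left(1+\frac{c_9}{c_7}\right).
\end{equation}

\subsection{Magnon decay}\label{sec:decay}

If $K^{ij}$ and $I$ do not depend on the strain, magnons and phonons in \eqref{L} decouple exactly. Every decay rate must vanish in that case. The ferromagnetic widths quoted in~\cite{PPR} depend only on $\rho$, $m$ and the sound speeds, and so they fail this test. They were obtained by dropping operators suppressed by $p/mv$, a ratio that exceeds one whenever the decay is allowed.

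The complete vertex follows from \eqref{Lint}, and has the usual exchange form~\cite{ABK,Streib}. For an isotropic solid it yields, above the respective thresholds,
\begin{subequations}\label{widths}
\begin{align}
\Gamma_T&=\frac{\gamma_2^2\,mv_T}{60\pi\rho\,p}\,(p-mv_T)^4(4p+mv_T),\\
\Gamma_L&=\frac{1}{2\pi\rho\,mv_Lp}\int_0^{p-mv_L}\!\!d\xi\,\xi^2\,U(\xi)^2,
\end{align}
\end{subequations}
where $U=\gamma_1(p^2-2mv_L\xi-2\xi^2)+\gamma_2(m^2v_L^2-\xi^2)$. The derivation is given in Appendix~\ref{app:decay}. In particular, $\Gamma_T$ is the result of~\cite{PPR} multiplied by $(1+c_9/c_7)^2$.

For $p<mv$ a magnon is stable. Spin conservation requires exactly one magnon in the final state. If phonons carry away a total momentum $\vec k=\sum_a\vec k_a$, the magnon releases the energy
\begin{equation}
\frac{\vec p\cdot\vec k}{m}-\frac{k^2}{2m}<v\sum_ak_a ,
\end{equation}
which is less than the phonons require. At zero temperature, long wavelength damping must therefore be nonlinear in the magnon field.

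\section{Integrating out the phonons}

\subsection{The retarded strain}

Equation~\eqref{eomu} is linear in $\vec u$. With no incoming sound, its solution in Fourier space gives
\begin{equation}\label{response}
h(\omega,\vec k)=-\frac1\rho\sum_\lambda\frac{k^2\,g_\lambda\,(g_\lambda\!:\!\theta)}{v_\lambda^2k^2-(\omega+i0)^2}.
\end{equation}
To separate its conservative and dissipative parts, we use the identity
\begin{equation}\label{split}
\frac{k^2}{v_\lambda^2k^2-\omega^2}=\frac1{v_\lambda^2}+\frac{\omega^2}{v_\lambda^4k^2}+\frac{\omega^4}{v_\lambda^4k^2(v_\lambda^2k^2-\omega^2)}.
\end{equation}
The first two terms are instantaneous and symmetric. Their contribution to \eqref{eomn} follows from the Lagrangian
\begin{equation}\label{Lel}
L_{\rm el}=\frac1{2\rho}\sum_\lambda\int\!\frac{d^3k}{(2\pi)^3}\left[\frac{|g_\lambda\!:\!\theta_{\vec k}|^2}{v_\lambda^2}+\frac{|g_\lambda\!:\!\dot\theta_{\vec k}|^2}{v_\lambda^4k^2}\right].
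\end{equation}

The third term can be transformed to position space exactly, by the plane wave method used for anisotropic elastic Green's functions~\cite{WA}. Both $v_\lambda$ and $g_\lambda g_\lambda$ are even in $\hat k$, so we may replace
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\to\frac1{4\pi^2}\Big\langle\int_{-\infty}^\infty dk\,k^2\dots\Big\rangle .
\end{equation}
With $\sigma=\hat k\cdot(\vec r-\vec r\,')$, the radial integral is
\begin{equation}
\int_{-\infty}^\infty\frac{dk\,e^{ik\sigma}}{v_\lambda^2k^2-(\omega+i0)^2}=\frac{i\pi}{v_\lambda\omega}\,e^{i\omega|\sigma|/v_\lambda}.
\end{equation}
Since $i\omega^3$ corresponds to $\pd_t^3$, the third term of \eqref{split} contributes
\begin{align}
h_{\rm ret}(t,\vec r)={}&-\frac1{4\pi\rho}\sum_\lambda\Big\langle\frac{g_\lambda}{v_\lambda^5}\int d^3r'\nonumber\\
&\times g_\lambda\!:\!\pd_t^3\theta\big(t-|\sigma|/v_\lambda,\vec r\,'\big)\Big\rangle .\label{hret}
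\end{align}
Equations \eqref{eomn}, \eqref{Lel} and \eqref{hret} define a closed, causal equation for $\hat n$ that is equivalent to the system~\eqref{eom}.

If the delay $|\sigma|/v_\lambda$ is neglected, $h_{\rm ret}$ becomes uniform in space:
\begin{equation}\label{hrad}
h^{ij}_{\rm rad}(t)=-\kappa^{ij,kl}\,\dddot\Theta_{kl}(t),
\end{equation}
where
\begin{equation}\label{Theta}
\Theta_{ij}\equiv\int d^3r\,\theta_{ij},\qquad\kappa^{ij,kl}\equiv\sum_\lambda\Big\langle\frac{g_\lambda^{ij}g_\lambda^{kl}}{4\pi\rho v_\lambda^5}\Big\rangle .
\end{equation}
By the mean value theorem, the error is bounded by
\begin{equation}\label{bound}
|h_{\rm ret}-h_{\rm rad}|\leq\frac{\kappa^{ij,ij}}{v}\int d^3r'\,|\vec r-\vec r\,'|\,\sup|\pd_t^4\theta(\vec r\,')| ,
\end{equation}
where the supremum is over times between $t-|\vec r-\vec r\,'|/v$ and $t$.

\subsection{Power counting}\label{sec:pc}

Consider a smooth texture whose extent and scale of variation are both of order $\ell$, with gradients that fall off rapidly at infinity. Its amplitude may be of order one. It evolves on the time scale $m\ell^2$, and we follow it for times of this order. The expansion parameter is
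\begin{equation}
\epsilon\equiv\frac1{mv\ell},
\end{equation}
the ratio of the magnon speed to the sound speed. We take $\ell$ large with all material constants fixed, so the ordinary derivative expansion is also an expansion in $\epsilon$.

We have $\theta\sim K/\ell^2$ and $\pd_t\sim\epsilon v/\ell$. Inside the texture, the three terms of \eqref{split} then contribute to $h$ at the orders
\begin{equation}
\frac{\gamma^2sm}{\rho}\times\left\{\epsilon^2,\ \epsilon^4,\ \epsilon^5\right\}.
\end{equation}
The remainder \eqref{bound} is $\mathcal O(\epsilon^6)$. Its leading part, which is linear in the delay, has the symmetric kernel $|\sigma|$ and four time derivatives, and is thus conservative. The first dissipative correction to \eqref{hrad} is $\mathcal O(\epsilon^7)$.

We can now estimate the terms omitted from \eqref{eom}. The strain is $\mathcal O(\epsilon^2)$, so terms of higher order in the strain in $W$ and $K^{ij}$ are smaller by $\epsilon^2$ than those we kept. Anharmonic stresses outside the texture do not change this estimate. The strain there falls as $\epsilon^2(\ell/r)^3$ out to the acoustic wavelength $\ell/\epsilon$, so the integral of its square is dominated by $r\sim\ell$. The operator $I\dot{\hat n}^2$ and those with two more gradients are also suppressed by $\epsilon^2$.

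All of these terms come from a Lagrangian. They correct the conservative dynamics, and they change the source of the sound waves by a relative amount $\mathcal O(\epsilon^2)$. They cannot affect the dissipation at order $\epsilon^5$. Magnon loops correct the source at relative order $1/(s\ell^3)$. We treat $\hat n$ classically until Sec.~\ref{sec:thermal}.

\section{Magnetic damping}

\subsection{The quadrupole moment of a texture}

To the accuracy of \eqref{hrad}, time derivatives of $\Theta_{ij}$ may be evaluated with the undamped equation $s\dot{\hat n}=K\hat n\times\nabla^2\hat n$. An integration by parts gives
\begin{equation}\label{Thetadot}
\dot\Theta_{ij}=\frac{K^2}{s}\int d^3r\;\hat n\cdot\left(\pd_i\pd_j\hat n\times\nabla^2\hat n\right).
\end{equation}
The trace vanishes, because $\tr\,\Theta$ is the exchange energy. Only $\tilde\Theta_{ij}$ radiates.

This tensor is determined by the topological two-form
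\begin{equation}
\Omega_{\mu\nu}=\hat n\cdot(\pd_\mu\hat n\times\pd_\nu\hat n).
\end{equation}
The form is closed, so $\dot\Omega_{jk}=\pd_j\Omega_{tk}-\pd_k\Omega_{tj}$. Integrating by parts, we find
\begin{equation}\label{moment}
\frac d{dt}\int\! d^3r\,r_ir_k\Omega_{jk}=\int\! d^3r\left(3r_i\Omega_{tj}-\delta_{ij}r_k\Omega_{tk}\right).
\end{equation}
The equation of motion implies~\cite{PT}
\begin{equation}
s\,\Omega_{tj}=-K\,\pd_j\hat n\cdot\nabla^2\hat n=-\pd_k\left(2\theta_{jk}-\delta_{jk}\tr\,\theta\right),
\end{equation}
and hence $s\int d^3r\,r_i\Omega_{tj}=2\Theta_{ij}-\delta_{ij}\tr\,\Theta$. The right-hand side of \eqref{moment} is therefore $6\tilde\Theta_{ij}/s$.

Let $b_i=\epsilon_{ijk}\Omega_{jk}/8\pi$ be the vector whose flux through a plane is the Skyrmion number. Since $r_k\Omega_{jk}=4\pi(\vec r\times\vec b)_j$, we have shown that
\begin{equation}\label{Q}
\tilde\Theta_{ij}=\dot Q_{ij},\qquad Q_{ij}\equiv\frac{2\pi s}3\int d^3r\;r_{(i}(\vec r\times\vec b\,)_{j)} .
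\end{equation}
The texture need not carry any net topological charge for $Q_{ij}$ to be nonzero.

\subsection{The damped Landau-Lifshitz equation}

Substituting \eqref{hrad} and \eqref{Q} in \eqref{eomn}, we arrive at our main result:
\begin{widetext}
\begin{equation}\label{main}
s\,\dot{\hat n}=K\,\hat n\times\nabla^2\hat n+\vec\tau_{\rm cons}-K\,\kappa^{ij,kl}\,\frac{d^4Q_{kl}}{dt^4}\;\hat n\times\pd_i\pd_j\hat n .
\end{equation}
\end{widetext}
The torque $\vec\tau_{\rm cons}$ is conservative. It collects the variation of \eqref{Lel} and the corrections listed in Sec.~\ref{sec:pc}, and starts at relative order $\epsilon^2$. The last term is the damping. It is of relative order $\epsilon^5$, and further dissipative terms start at $\epsilon^7$. The time derivatives of $Q_{kl}$ are to be eliminated using \eqref{Thetadot} and the undamped equation, so they introduce no additional solutions.

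The tensor $\kappa$ is fixed by the density, the elastic constants and the strain dependence of the stiffness. We denote its mean eigenvalue on traceless tensors by
\begin{equation}\label{kbar}
\bar\kappa\equiv\frac1{20\pi\rho}\sum_\lambda\Big\langle\frac{|\tilde g_\lambda|^2}{v_\lambda^5}\Big\rangle .
\end{equation}
In an isotropic solid $\kappa^{ij,kl}Q_{kl}=\bar\kappa\,Q_{ij}$. There $|\tilde g_\lambda|^2$ equals $\frac23\gamma_2^2$ for the longitudinal mode and $\frac12\gamma_2^2$ for each transverse mode, so
\begin{equation}\label{kiso}
\bar\kappa=\frac{\gamma_2^2}{60\pi\rho}\left(\frac3{v_T^5}+\frac2{v_L^5}\right).
\end{equation}
A second example is the nearest neighbor cubic model of~\cite{Streib}. It has isotropic elasticity and a diagonal $h$, with $h^{11}=3\Gamma_m\pd_1u_1$ and so on, where $\Gamma_m$ is the magnetic Gr\"uneisen parameter. Two of the five shear components couple, and $\bar\kappa$ is given by \eqref{kiso} with $\gamma_2^2\to\frac{18}5\Gamma_m^2$.

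The damping torque in \eqref{main} is a divergence, and so conserves the total spin. The Gilbert torque $\hat n\times\dot{\hat n}$ does not, which is why it cannot arise from exchange interactions~\cite{Baryakhtar}. The ansatz of~\cite{Li}, a local response $h\propto\dot\theta$, does conserve spin. However, the absorptive part of \eqref{response} vanishes for $|\omega|<vk$, and so does that of any multi-phonon intermediate state. Both coefficients in that ansatz are therefore zero for a perfect crystal at $T=0$.

\subsection{Radiated power}

Let $\mathcal E$ be the energy of the conservative dynamics. The damping acts as an external source coupled through \eqref{Lint}, and thus $\dot{\mathcal E}=-h_{\rm rad}\!:\!\dot\Theta$. Using \eqref{hrad} and \eqref{Q}, this becomes
\begin{equation}
\frac d{dt}\left[\mathcal E-\kappa^{ij,kl}\ddot Q_{ij}\dddot Q_{kl}\right]=-P,
\end{equation}
where
\begin{equation}\label{power}
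P=\kappa^{ij,kl}\,\dddot Q_{ij}\dddot Q_{kl}\geq0 .
\end{equation}
Positivity follows from the definition of $\kappa$. As a check, we can treat each sound mode as a driven oscillator. The total energy left in the lattice is
\begin{equation}
\sum_\lambda\int\frac{d^3k}{(2\pi)^3}\frac{k^2}{2\rho}\,\big|g_\lambda\!:\!\theta(v_\lambda k,\vec k)\big|^2 .
\end{equation}
For $k\ell\ll1$ this reduces to $\int_0^\infty\frac{d\omega}\pi\,\omega^4\kappa^{ij,kl}\Theta^*_{ij}\Theta_{kl}$, which equals $\int dt\,P$ by Parseval's theorem.

Two selection rules follow. First, a texture that only translates and precesses rigidly has constant $\Theta_{ij}$, and does not radiate at this order. The same holds for a spherically symmetric texture, however it evolves, because $\tilde\Theta_{ij}=0$. Second, the part of \eqref{Thetadot} that is quadratic in the spin wave amplitude integrates to zero. For weak spin waves the power thus starts at eighth order in the amplitude. We will see next that this term does not vanish.

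\section{Magnon-phonon relaxation}\label{sec:thermal}

We now consider magnons at temperature $T$ and phonons at a nearby temperature $T_{\rm ph}$. Magnon number is conserved, so the magnon distribution
\begin{equation}
f(p)=\big(z^{-1}e^{p^2/2mT}-1\big)^{-1}
\end{equation}
involves a fugacity $0<z\leq1$. In equilibrium at zero field $z=1$. The heat conductance $G$ is defined by writing the power per unit volume delivered to the phonons as $G\,(T-T_{\rm ph})$. We will find its leading behavior as $T\to0$ at fixed $z$.

\subsection{Power counting at finite temperature}\label{sec:pcT}

Thermal magnons have $p\sim\sqrt{mT}$, while thermal phonons have the much smaller momentum $k\sim T/v$. Consider a process with $N_m$ incoming magnons, $N_m$ outgoing magnons and $N_p$ external phonons. Each magnon leg brings a phase space factor $T^{3/2}$, and the energy and momentum delta functions bring $T^{-5/2}$. Each phonon couples through its strain, and brings $\int d^3k\,k^2/\omega\propto T^4$. The rest of the tree amplitude scales as $p^2\propto T$, since magnon vertices scale as $p^2$ and magnon propagators as $p^{-2}$. The rate per unit volume is thus proportional to
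\begin{equation}
T^{\,3N_m+4N_p-1/2}.
\end{equation}
The contribution to $G$ is this rate times $(\Delta/T)^2$, where $\Delta$ is the energy transferred in one event.

The process $(N_m,N_p)=(1,1)$ needs a magnon above the threshold of Sec.~\ref{sec:decay}, and is suppressed by $e^{-mv^2/2T}$. Bremsstrahlung, $(2,1)$, has $\Delta\sim T$ and gives $T^{19/2}$. Raman scattering, $(1,2)$, has $\Delta\sim pk/m\propto T^{3/2}$ and gives $T^{23/2}$. All other processes give $T^{25/2}$ or higher powers. Bremsstrahlung is therefore the leading one.

The same counting gives a magnon collision rate $\tau^{-1}\propto T^4$, and anharmonicity equilibrates thermal phonons at the usual rate $\propto T^5$. Dividing $G$ by the two specific heats gives exchange rates $\propto T^8$ and $T^{13/2}$, respectively. Each gas thus equilibrates internally first, which justifies the use of two temperatures. Moreover $\omega\tau\gg1$ for thermal phonons, so successive collisions radiate independently and the golden rule applies.

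\subsection{Phonon bremsstrahlung}

Since $k\ll p$, the phonon acts on the magnons as a uniform strain, and we need the matrix element of $\Theta_{ij}$. Its energy $\omega$ is comparable to the magnon energies and cannot be neglected.

We introduce the Holstein-Primakoff field~\cite{HP} through $n_3=1-|\psi|^2/s$ and $n_1+in_2=\sqrt{2s-|\psi|^2}\,\psi/s$. The Berry term is then canonical, and to quartic order
\begin{equation}\label{HPexp}
\theta_{ij}=\frac{\pd_{(i}\psi^\dagger\pd_{j)}\psi}{2m}+\frac{\psi^{\dagger2}\,\pd_i\psi\,\pd_j\psi+{\rm h.c.}}{8ms}.
\end{equation}
The trace of this expression is the Hamiltonian density. For the process $\vec p_1+\vec p_2\to\vec p_3+\vec p_4$, let
\begin{equation}
A_{ij}=p_{1(i}\,p_{2j)},\qquad B_{ij}=p_{3(i}\,p_{4j)} .
\end{equation}
The quartic part of $\Theta$ has the matrix element $-(A+B)/2ms$. Its trace is the magnon interaction, which reduces on shell to Dyson's amplitude~\cite{Dyson}. The quadratic part of $\Theta$ is diagonal. By momentum conservation, its initial value exceeds its final value by $(B-A)/m$. In particular $\omega=\tr(B-A)/m$.

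The phonon can be emitted from the quartic vertex, from an outgoing line (energy denominator $\omega$), or from an incoming line (denominator $-\omega$). The sum is
\begin{equation}
\mathcal M=-\frac{A+B}{2ms}+\frac{\tr(A+B)}{2ms}\,\frac{B-A}{m\omega}.
\end{equation}
Over a common denominator this becomes
\begin{equation}\label{amplitude}
\mathcal M_{ij}=\frac{Y_{ij}}{m^2s\,\omega},\qquad Y\equiv B\,\tr A-A\,\tr B .
\end{equation}
Up to a phase, the emission amplitude is $k\,g_\lambda\!:\!\mathcal M/\sqrt{2\rho\omega}$.

This result passes three checks. It is traceless, as required by \eqref{Thetadot}. As $\omega\to0$ it factorizes into Dyson's amplitude times a soft factor of the kind found for gravitons~\cite{Weinberg}. Finally, it has an Adler zero in each magnon leg, since
\begin{equation}\label{adler}
|Y|\leq2\,p_1p_2p_3p_4 .
\end{equation}

\subsection{Phonon lifetime and heat conductance}

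The thermal average of the squared amplitude is
\begin{align}
S(\omega)={}&\frac14\int\prod_{a=1}^4\frac{d^3p_a}{(2\pi)^3}\,(2\pi)^4\delta^3(\vec p_1+\vec p_2-\vec p_3-\vec p_4)\nonumber\\
&\times\delta\big(\omega-\tr(B-A)/m\big)\,|\mathcal M|^2\,\mathcal F,\label{S}
\end{align}
where $\mathcal F=f_1f_2(1+f_3)(1+f_4)$, and the factor $\frac14$ accounts for identical particles.

We write $\vec p_{1,2}=\vec R\pm\vec q$ and $\vec p_{3,4}=\vec R\pm\vec q\,'$, measure momenta in units of $\sqrt{mT}$, and set $(x,y,w)=(R^2,q^2,q'^2)$. After momentum conservation is imposed, the measure is
\begin{equation}
\frac{8\,d^3R\,d^3q\,d^3q'}{(2\pi)^9}\to\frac{8\sqrt{xyw}}{(2\pi)^6}\,dx\,dy\,dw
\end{equation}
times an average over the three directions. Energy conservation sets $y=w+\nu$, with $\nu=\omega/T$. Therefore
\begin{subequations}\label{Sscaled}
\begin{align}
S(\omega)&=\frac{m^{9/2}T^{15/2}}{16\pi^5s^2\omega^2}\,\mathcal S(\nu,z),\\
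\mathcal S(\nu,z)&\equiv\int_0^\infty\!dx\,dw\,\sqrt{xyw}\,\big\langle|Y|^2\mathcal F\big\rangle .
\end{align}
\end{subequations}
The function $\mathcal S$ contains no material parameters.

The magnon distribution is isotropic and $\mathcal M$ is traceless, so $(g_\lambda\!:\!\mathcal M)^2$ averages to $\frac15|\tilde g_\lambda|^2|\mathcal M|^2$. By detailed balance, the absorption rate is $e^\nu$ times the emission rate. Their difference is the magnetic contribution to the phonon width:
\begin{align}
\Gamma^{\rm ph}_\lambda&=\frac{\omega\,|\tilde g_\lambda|^2}{10\rho v_\lambda^2}\,(e^\nu-1)\,S(\omega)\nonumber\\
&=\frac{|\tilde g_\lambda|^2\,m^{9/2}T^{13/2}}{160\pi^5\rho v_\lambda^2s^2}\;\frac{e^\nu-1}{\nu}\,\mathcal S(\nu,z).\label{phononwidth}
\end{align}
For $\tau^{-1}\ll\omega\ll T$ the width is independent of frequency, as in relaxation time models of sound absorption~\cite{WE}.

Each mode receives the power $\omega\,\Gamma^{\rm ph}_\lambda\,[N(T)-N(T_{\rm ph})]$, where $N$ is the Planck distribution. Summing over modes with the help of \eqref{kbar} and linearizing in $T-T_{\rm ph}$, we obtain
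\begin{equation}
G=\frac{\bar\kappa}{\pi T^2}\int_0^\infty d\omega\,\frac{\omega^5S(\omega)}{1-e^{-\omega/T}} .
\end{equation}
With \eqref{Sscaled}, this gives
\begin{subequations}\label{G}
\begin{align}
G&=\mathcal C(z)\,\frac{\bar\kappa\,m^{9/2}}{s^2}\,T^{19/2},\\
\mathcal C(z)&\equiv\frac1{16\pi^6}\int_0^\infty d\nu\,\frac{\nu^3\,\mathcal S(\nu,z)}{1-e^{-\nu}} .
\end{align}
\end{subequations}
The heat conductance is thus controlled by the same tensor as the classical damping. Corrections are of relative order $T$. They come from higher derivative operators, from phonon exchange, and from the phonon momentum, whose linear effect cancels by parity.

At $z=1$ the Bose factors are singular at small momenta, which could in principle change the exponent. The Adler zeros \eqref{adler} prevent this. We show in Appendix~\ref{app:thermal} that $\mathcal C(z)$ is finite for all $z\leq1$, and that
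\begin{equation}\label{Cbounds}
z^2\,\mathcal C_0\leq\mathcal C(z)\leq\frac{z^2\,\mathcal C_0}{(1-z)^4},\qquad0.24<\mathcal C_0<0.26 .
\end{equation}
For a dilute gas, $z\ll1$, the spectrum can be expressed in terms of modified Bessel functions of $\beta=\nu/2$:
\begin{equation}\label{bessel}
\mathcal S=\frac{\sqrt\pi}2\,z^2\beta^2e^{-\beta}\left[28\beta\,\mathrm K_1(\beta)+47\,\mathrm K_2(\beta)\right].
\end{equation}

\section{Explicit symmetry breaking}

A uniform magnetic field is easily included. In comoving coordinates the Zeeman term is $s\,\omega_Ln_3$, with $\omega_L$ the Larmor frequency, and it does not involve the phonons. It is removed by passing to a spin frame that rotates at $\omega_L$, which leaves $\theta_{ij}$ and $Q_{ij}$ unchanged. Equation~\eqref{main} then holds in the rotating frame.

In equilibrium, the field enters \eqref{G} only through $z=e^{-\omega_L/T}$. The ratio $G/T^{19/2}$ is therefore a universal function of $\omega_L/T$, up to normalization. Since the Raman contribution scales as $zT^{23/2}$, it takes over in fields strong enough that $z$ falls below a constant times $T^2$.

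Spin-orbit and dipolar interactions couple the strain to operators with fewer gradients, and they do not conserve magnon number. They open additional channels~\cite{ABK,Streib,Shumilin}, which in a given material will dominate at sufficiently long wavelengths or low temperatures. Our results give the exchange contribution, and are the full leading answer only when those channels can be neglected.

\section{Conclusions}

We have extended the nonlinear magneto-elastic equations of~\cite{PPR} to a closed equation for the magnetization, Eq.~\eqref{main}, that includes the leading damping due to phonons. The damping conserves spin, is nonlinear in the magnon field, and obeys a quadrupole formula. Its coefficient is fixed by quantities that can be measured without reference to dissipation.

The same mechanism operates in the quantum theory below the Cherenkov threshold. It replaces the exponential suppression of magnon-phonon heat exchange by the power law \eqref{G}. We evaluated the spectrum analytically for a dilute gas. At zero field the coefficient is given by a convergent, parameter-free integral, which we have bounded from below but not evaluated numerically.

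\appendix

\section{One-phonon widths}\label{app:decay}

The quadratic term in \eqref{HPexp} gives the squared amplitude for $\vec p\to\vec p\,'+\vec k$:
\begin{equation}
|M_\lambda|^2=\frac{k}{8m^2\rho v_\lambda}\,\big(g_\lambda^{ij}p_ip'_j\big)^2 .
\end{equation}
With $k=2\xi$, energy conservation requires $\vec p\cdot\hat k=mv_\lambda+\xi$ and $\vec p\,'\cdot\hat k=mv_\lambda-\xi$. The angular integral then leaves
\begin{equation}\label{ps}
\Gamma_\lambda=\frac1{2\pi\rho\,mv_\lambda p}\int_0^{p-mv_\lambda}\!\!d\xi\,\xi^2\big(g_\lambda^{ij}p_ip'_j\big)^2 .
\end{equation}
For the longitudinal mode,
\begin{equation}
g_L^{ij}p_ip'_j=\gamma_1\,\vec p\cdot\vec p\,'+\gamma_2(\vec p\cdot\hat k)(\vec p\,'\cdot\hat k)=U(\xi).
\end{equation}
For a transverse mode, $g_T^{ij}p_ip'_j=\gamma_2mv_T\,\vec p\cdot\hat e$. The sum of $(\vec p\cdot\hat e)^2$ over the two polarizations is $p^2-(mv_T+\xi)^2$, whose integral against $\xi^2$ is $\frac1{30}(p-mv_T)^4(4p+mv_T)$. Substituting in \eqref{ps} gives Eqs.~\eqref{widths}.

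\section{Thermal integrals}\label{app:thermal}

We first show that $\mathcal C(z)$ is finite. Let $\varepsilon_a=p_a^2/2$ be the magnon energies in units of $T$, so that $\varepsilon_1+\varepsilon_2=x+y$ and $\varepsilon_3+\varepsilon_4=x+w$. For $z\leq1$ we have $\varepsilon f\leq e^{-\varepsilon/2}$ and $\varepsilon(1+f)\leq1+\varepsilon$. Equation~\eqref{adler} then implies
\begin{equation}
|Y|^2\mathcal F\leq64\,e^{-(x+y)/2}(1+x+w)^2 ,
\end{equation}
and the integrals in \eqref{Sscaled} and \eqref{G} converge uniformly in $z$.

Next, $\mathcal F$ lies between $z^2e^{-x-y}$ and $z^2e^{-x-y}/(1-z)^4$. This gives the first pair of inequalities in \eqref{Cbounds}, where $z^2\mathcal C_0$ is the value of $\mathcal C$ for the weight $z^2e^{-x-y}$. We use this weight from now on.

In the variables of Sec.~\ref{sec:thermal},
\begin{equation}
Y_{ij}=(w-y)R_iR_j+(x-w)\,q_iq_j+(y-x)\,q'_iq'_j .
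\end{equation}
Since $Y$ is traceless, each term may be replaced by its traceless part. The three directions are independent, so the cross terms average to zero. With $\Pi\equiv yw$,
\begin{align}
\langle|Y|^2\rangle&=\tfrac23\left[x^2(w-y)^2+y^2(x-w)^2+w^2(y-x)^2\right]\nonumber\\
&=\tfrac43\left[x^2(\nu^2+\Pi)-x\,\Pi\,(y+w)+\Pi^2\right].
\end{align}
We integrate over $x$ and set $y=\xi+\beta$, $w=\xi-\beta$, so that $\Pi=\xi^2-\beta^2$:
\begin{align}
\mathcal S={}&\frac{\sqrt\pi}3z^2e^{-\beta}\int_\beta^\infty d\xi\,e^{-\xi}\sqrt\Pi\nonumber\\
&\times\left[\tfrac{15}2(4\beta^2+\Pi)-6\xi\Pi+2\Pi^2\right].
\end{align}
An integration by parts replaces $\xi\Pi^{3/2}$ by $\frac15\Pi^{5/2}$. The standard representation
\begin{equation}
\int_\beta^\infty d\xi\,e^{-\xi}\,\Pi^{n-1/2}=(2n-1)!!\,\beta^n\mathrm K_n(\beta)
\end{equation}
then turns the integral into $30\beta^3\mathrm K_1+\frac{45}2\beta^2\mathrm K_2+12\beta^3\mathrm K_3$. With $\mathrm K_3=\mathrm K_1+4\mathrm K_2/\beta$ we obtain \eqref{bessel}, and hence
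\begin{equation}
2\pi^{11/2}\,\mathcal C_0=\int_0^\infty d\beta\,\frac{\beta^5\left(28\beta\,\mathrm K_1+47\,\mathrm K_2\right)}{2\sinh\beta}.
\end{equation}

Finally, we expand $1/(2\sinh\beta)=\sum_{j\ \rm odd}e^{-j\beta}$. Using
\begin{equation}
\int_0^\infty d\beta\,\beta^{\mu-1}e^{-\beta}\mathrm K_n=\frac{\sqrt\pi\,\Gamma(\mu+n)\Gamma(\mu-n)}{2^\mu\,\Gamma(\mu+\frac12)},
\end{equation}
the $j=1$ term is $28\cdot\frac{640}{143}+47\cdot\frac{32}{11}=\frac{37472}{143}$, which lies between $262$ and $262.1$. The remaining terms are positive. Because $\beta\mathrm K_1\leq1$ and $\beta^2\mathrm K_2\leq2$, their sum is at most
\begin{equation}
3360\Big(\frac{\pi^6}{960}-1\Big)+564\Big(\frac{\pi^4}{96}-1\Big)<13.2 .
\end{equation}
Dividing by $2\pi^{11/2}\simeq1084.8$ gives the bounds on $\mathcal C_0$ in~\eqref{Cbounds}.

\end{document}
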